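\documentclass[leqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{times,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\HD}{H_{\bar\partial}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}

\numberwithin{equation}{section}
\newtheorem{ThmIntr}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\title[Fr\"olicher degeneration for Bogomolov--Guan manifolds]
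{An elementary proof of Fr\"olicher degeneration for Bogomolov--Guan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurnosov and R\'ios Ortiz used Saito's theory of Hodge modules to prove that the Fr\"olicher spectral sequence of a standard Bogomolov--Guan manifold degenerates at $E_1$. We give a short proof based on currents and a dimension count. It shows that degeneration passes from the fixed loci of a finite group action to a resolution of Hilbert--Chow type of the quotient. By a separate argument we also prove their conjecture that Bogomolov--Guan and generalized Kummer manifolds have the same Chern numbers in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold every Dolbeault class has a closed representative, and much of hyper-K\"ahler geometry rests on this fact. Guan \cite{GuanII,GuanIII} and Bogomolov \cite{Bog} constructed compact simply connected holomorphic symplectic manifolds $Q_{n,t}$, of dimension $2n\ge4$ and depending on an integer $t\ne0$, to which K\"ahler Hodge theory does not apply. They are nonformal and have $b_3=3$ \cite{RO}, so even the $\partial\dbar$-lemma fails. Some Hodge theory nevertheless remains. Kurnosov and Verbitsky \cite{KV} treated degree two, and Kurnosov and R\'ios Ortiz \cite{KR} recently established Fr\"olicher degeneration in all degrees.

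Our aim is to prove the latter result by elementary means.

\subsection{Fr\"olicher degeneration}

The statement is \cite[Theorem~1]{KR}.

\begin{ThmIntr}\label{thm:degeneration}
Let $n\ge2$ and $t\ne0$. If $X$ is $Q_{n,t}$ or a sufficiently small deformation of it, then the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, and $h^{p,q}(X)=h^{p,q}(Q_{n,t})$ for all $p,q$.
\end{ThmIntr}

The manifold $Q=Q_{n,t}$ is a resolution $f\colon Q\to M/S_{n+1}$, where $M$ is a torus bundle over a torus. The proof in \cite{KR}, which follows Fu's treatment of Douady spaces \cite{Fu}, decomposes both the Dolbeault and the de Rham cohomology of $Q$ and compares dimensions. It needs the projectivity of $f$, Saito's decomposition and strictness theorems in the analytic category, and the graded de Rham complex of the intersection Hodge module of an orbifold. The summands are then computed by the theorems of Nomizu and Console--Fino on nilmanifolds.

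We use none of these results, and we compute neither cohomology of $Q$. Degeneration means that every Dolbeault class is the leading term of a closed form. On the fixed loci in $M$ such a form can be written down. Analytic correspondences preserve this property, and we show that the identity of $Q$ is a combination of correspondences passing through the fixed loci.

Three things are taken from \cite{KR}: the bundle model of $M$, the substitution $\bar y\mapsto\bar y+y$, and the usual semicontinuity argument for deformations. The substitution is used there to compare dimensions. We observe instead that it preserves leading terms.

\subsection{Semismall resolutions}

The following result takes the place of the decomposition theorem.

\begin{ThmIntr}\label{thm:transfer}
Let a finite group $G$ act holomorphically on a connected compact complex manifold $M$, with quotient $\pi\colon M\to Y$, and let $f\colon X\to Y$ be a resolution. Assume that for every $w\in M$, with stabilizer $G_w$,
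\begin{equation}\label{eq:fibers}
f^{-1}(\pi(w))\ \text{ is irreducible of dimension }\ \tfrac12\codim_wM^{G_w}.
\end{equation}
If the Fr\"olicher spectral sequence degenerates at $E_1$ for every connected component of every fixed locus $M^H$, $H\subseteq G$, then it does so for $X$.
\end{ThmIntr}

The correspondences in the proof are those of de Cataldo and Migliorini, whose work is the closest to this part of the paper. They determine the Chow motive of the Hilbert scheme of an algebraic surface using cell decompositions and the Ellingsrud--Str\o mme intersection numbers \cite{dCM1}, and that of a semismall resolution using the decomposition theorem \cite{dCM2}. We need less than a decomposition into orthogonal projectors. A triangular system of relations is enough, and its diagonal coefficients are nonzero because they are multiplicities of proper intersections. Ordering the components of $X\times_YX$ by their images in $Y$, as we do, is familiar from Springer theory \cite[Chapter~3]{CG}.

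Apart from basic complex analytic geometry (Serre duality, Grauert's base change theorem and the Poincar\'e--Lelong formula), the one input to Theorem~\ref{thm:degeneration} is Brian\c con's theorem on punctual Hilbert schemes, which \cite{KR} also uses.

\subsection{Chern numbers}

In \cite[Theorem~3]{KR}, the topological and holomorphic Euler characteristics of $Q_{n,t}$ are shown to be those of the generalized Kummer manifold $\Kum_n$ of dimension $2n$. For $n=2,3$ all Chern numbers are deduced there from the Hodge diamonds. These statements also have a direct proof, which settles \cite[Conjecture~10.1]{KR}.

\begin{ThmIntr}\label{thm:chern}
For all $n\ge2$ and $t\ne0$, the manifolds $Q_{n,t}$ and $\Kum_n$ have the same Chern numbers.
\end{ThmIntr}

The proof applies Bott's vanishing argument \cite{Bott} to local torus actions, in the spirit of the $F$-structures of Cheeger and Gromov \cite{ChGr}. It is independent of Theorem~\ref{thm:degeneration}. We do not revisit the Hodge diamonds themselves, or the results of \cite{KR} on Lagrangian fibrations.

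\subsection{Organization of the paper}

Section~\ref{sec:fixed} recalls the construction and proves degeneration for the fixed loci. Section~\ref{sec:correspondences} proves Theorems~\ref{thm:transfer} and~\ref{thm:degeneration}, and Section~\ref{sec:chern} proves Theorem~\ref{thm:chern}.

\section{Fixed loci in Guan's construction}\label{sec:fixed}

In this section we check the two hypotheses of Theorem~\ref{thm:transfer} for $Q_{n,t}$. We put $m=n+1$ and describe Guan's construction in the model of \cite[Section~2]{KR}.

\subsection{The torus bundle and the resolution}

Let $E$ be an elliptic curve, let $\cL_0$ be a line bundle of degree $t$ on $E$, and let $F=\C^\times/\gamma^{\Z}$ with $|\gamma|>1$. Set
\[
B=\ker(E^m\xrightarrow{\Sigma}E),\qquad
T=\ker(F^m\xrightarrow{\Sigma}F),\qquad
V=V_m=\ker(\R^m\xrightarrow{\Sigma}\R).
\]
With $p_i\colon B\to E$ the projections, the line bundles $\cP_i=p_i^*\cL_0^{\otimes m}\otimes\bigotimes_jp_j^*\cL_0^{-1}$ have canonically trivial tensor product. Define
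\[
M=\bigl\{(b;v_1,\dots,v_m):\ b\in B,\ v_i\in(\cP_i)_b,\ v_1\otimes\dots\otimes v_m=1\bigr\}/\sim,
\]
where $(v_i)\sim(\gamma^{a_i}v_i)$ for integers $a_i$ with sum zero. This is a principal $T$-bundle $\varpi\colon M\to B$, and $S_m$ acts on it by permuting the indices. Write $\pi\colon M\to Y=M/S_m$ for the quotient.

\begin{Lem}\label{lem:coframe}
There are $S_m$-equivariant $V_\C$-valued $(1,0)$-forms $x=(x_i)$ and $y=(y_i)$ on $M$ which identify each holomorphic tangent space with $V_\C\oplus V_\C$. The $x_i$ are pullbacks of holomorphic forms on $B$, the $y_i$ are holomorphic on the fibers of $\varpi$, and
\begin{equation}\label{eq:structure}
dx_i=0,\qquad dy_i=-d\bar y_i\in\operatorname{span}_\C\{x_j\wedge\bar x_k\}.
\end{equation}
\end{Lem}

\begin{proof}
Give $\cL_0$ a Hermitian metric whose curvature is a constant multiple of $dz\wedge d\bar z$, and put
\[
x_i=\varpi^*p_i^*dz,\qquad y_i=\partial\log|v_i|^2.
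\]
Both families have sum zero and are permuted by $S_m$. If $v_i=\zeta_ie_i$ in a local holomorphic frame $e_i$ of $\cP_i$, then $y_i=d\zeta_i/\zeta_i+\partial\log|e_i|^2$. Hence the $y_i$ are well defined on $M$ and span the holomorphic one-forms on each fiber. Moreover $dy_i$ is the curvature of $\cP_i$, which has constant coefficients. Finally $y_i+\bar y_i=d\log|v_i|^2$ is closed.
\end{proof}

If $g\in S_m$ fixes $w=[b;v]$, then $b_{g(i)}=b_i$ and $v_{g(i)}\in\gamma^{\Z}v_i$ for all $i$, so exchanging $i$ and $g(i)$ also fixes $w$. The stabilizer of $w$ is therefore generated by transpositions, and has the form $H=S_{\lambda_1}\times\dots\times S_{\lambda_l}$ with $\sum\lambda_a=m$. Linearizing its action and using Lemma~\ref{lem:coframe}, we identify the germ of $Y$ at $\pi(w)$ with the germ at the origin of
\[
(V\otimes\C^2)/H=\C^{2l-2}\times\prod_{a=1}^l(V_{\lambda_a}\otimes\C^2)/S_{\lambda_a}.
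\]
The $a$-th factor parametrizes cycles of length $\lambda_a$ in $\C^2$ with barycenter zero. Guan's manifold $Q=Q_{n,t}$ is the resolution $f\colon Q\to Y$ given in these charts by the Hilbert--Chow morphism over each factor.

Thus $f^{-1}(\pi(w))$ is a product of punctual Hilbert schemes of lengths $\lambda_1,\dots,\lambda_l$. Brian\c con's theorem \cite{Bri} says that the space of length-$k$ subschemes of $\C^2$ supported at the origin is irreducible of dimension $k-1$. So the fiber is irreducible of dimension $m-l$, while $M^H$ has codimension $2(m-l)$ at $w$. This is condition \eqref{eq:fibers}.

\subsection{Closed forms on the fixed loci}

For a compact complex manifold $X$, write $\HD(X)=\bigoplus_{p,q}\HD^{p,q}(X)$.

\begin{Def}
A class in $\HD^{p,q}(X)$ \emph{extends} if it is represented by the leading term $\alpha^{p,q}$ of a $d$-closed form $\alpha^{p,q}+\alpha^{p+1,q-1}+\cdots$. These classes form a subspace $K^{p,q}(X)$, and we put $K(X)=\bigoplus K^{p,q}(X)$.
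\end{Def}

In terms of the filtration $F^\bullet$ of the de Rham complex by holomorphic degree, $K^{p,q}(X)$ is the image of $H^{p+q}(F^p)$ in $E_1^{p,q}$. It consists of the classes on which all differentials of the spectral sequence vanish. Degeneration at $E_1$ is therefore the equality $K(X)=\HD(X)$.

\begin{Prop}\label{prop:fixed}
Let $H\subseteq S_m$ be a subgroup and $C$ a connected component of $M^H$. Then $K(C)=\HD(C)$.
\end{Prop}

\begin{proof}
The forms $(x,y)$ identify each tangent space of $C$ with $V^H_\C\oplus V^H_\C$. Their components in a real basis of $V^H$ form a coframe of $C$, again denoted by $x_i,y_i$, which satisfies \eqref{eq:structure}. The identity component $T'$ of $T^H$ acts freely on $C$. The quotient $B'=C/T'$ is compact and \'etale over $B^H$, hence is a complex torus. So $\rho\colon C\to B'$ is a principal torus bundle, the $x_i$ are a basis of holomorphic one-forms on its base, and the $y_i$ restrict to such a basis on each fiber.

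Let $\Lambda$ be the algebra of forms with constant coefficients in $x_i,\bar x_i,y_i,\bar y_i$. By \eqref{eq:structure}, $\dbar y_i=dy_i$, and $\dbar$ kills the other generators. We first check that $(\Lambda,\dbar)$ computes $\HD(C)$; this is an easy case of \cite{CF,CFGU}. The monomials in the $\bar y_i$ are global $\dbar$-closed forms which restrict to a basis of $H^*(T',\cO)$ on every fiber. By Grauert's theorem they form a frame of $R^*\rho_*\cO_C$. The Leray spectral sequence therefore degenerates and gives $H^*(C,\cO)=\Lambda^{0,*}$. In holomorphic degree $p$, filter the smooth forms and the constant forms by the number of factors $y_i$. The graded pieces of the inclusion are direct sums of copies of the inclusion for $p=0$, so the five lemma gives the claim.

Now let $\theta$ be the algebra automorphism of $\Lambda$ which fixes $x_i,\bar x_i,y_i$ and sends $\bar y_i$ to $\bar y_i+y_i$, as in \cite[Section~3.3]{KR}. By \eqref{eq:structure}, the identity $d\theta=\theta\dbar$ holds on generators, and hence on $\Lambda$. If $\alpha\in\Lambda^{p,q}$ is $\dbar$-closed, then $\theta\alpha$ is $d$-closed, and all terms of $\theta\alpha-\alpha$ have holomorphic degree greater than $p$. Thus $[\alpha]$ extends.
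\end{proof}

\section{Correspondences and Fr\"olicher degeneration}\label{sec:correspondences}

We now carry closed forms from the fixed loci to the resolution. After two general facts about analytic correspondences, Theorem~\ref{thm:transfer} follows by induction on the strata. All manifolds in this section are compact, connected and complex.

\subsection{Analytic correspondences}

By the Dolbeault--Grothendieck lemma, the inclusion of forms into currents is a quasi-isomorphism for $\dbar$, and hence on each $F^p$. Both $\HD(X)$ and $K(X)$ may therefore be defined using currents. In particular, an irreducible analytic subset $A\subset X$ has a class $[A]\in\HD(X)$, that of its integration current $\delta_A$.

For an irreducible analytic subset $Z\subset X\times X'$ and a form $\alpha$ on $X$, consider the current $Z_*\alpha=\pr_{X'*}(\delta_Z\wedge\pr_X^*\alpha)$. This operation commutes with $\partial$ and $\dbar$ and shifts bidegrees by a fixed amount. So it induces a map $Z_*\colon\HD(X)\to\HD(X')$, and
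\begin{equation}\label{eq:preserve}
Z_*K(X)\subseteq K(X').
\end{equation}
By Serre duality this map is determined by the numbers $\int_{X'}Z_*\alpha\wedge\beta=\int_Z\alpha\boxtimes\beta$, for $\beta\in\HD(X')$. We write $Z^*$ for the map defined by the transpose of $Z$.

To compose correspondences we need the familiar formula for a proper intersection. Since we need it in Dolbeault cohomology and without a K\"ahler metric, we include the proof by deformation to the normal cone \cite[Chapters~5 and~7]{Ful}.

\begin{Lem}\label{lem:intersection}
Let $N\subset X$ be a submanifold of codimension $k$ with $[N]\ne0$, and let $A\subset X$ be an irreducible analytic subset with $\dim(A\cap N)\le\dim A-k$. Then the irreducible components $A_i$ of $A\cap N$ have dimension $\dim A-k$, and there are positive integers $\mu_i$ such that
\[
[A]\cdot[N]=\sum_i\mu_i[A_i]\qquad\text{in }\HD(X).
\]
\end{Lem}

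\begin{proof}
The first assertion holds because $N$ is locally defined by $k$ equations. For the second we may assume $k\ge1$. Let $\hat X$ be the blow-up of $X\times\PP^1$ along $N\times\{0\}$. Its fiber over $0\in\PP^1$ is the sum of the exceptional divisor $P$, a $\PP^k$-bundle over $N$, and the strict transform $X'$ of $X\times\{0\}$. The strict transform $\hat N$ of $N\times\PP^1$ is disjoint from $X'$. Forms and currents with compact support in $\hat X\setminus X'$ have the same $\dbar$-cohomology, so $[\hat N]$ is represented by a smooth $\dbar$-closed $(k,k)$-form $u$ vanishing near $X'$. The integral of $u$ along the fibers of $P\to N$ is a holomorphic function on $N$, hence a constant $c$.

Let $\hat A$ be the strict transform of $A\times\PP^1$. The set $\hat A\cap P$ has pure dimension $\dim A$ and maps onto $A\cap N$, so its components are exactly the sets $P|_{A_i}$. The fiber of $\hat A$ over $0$ is thus the cycle $\sum_i\mu_iP|_{A_i}$, with all $\mu_i>0$, plus components inside $X'$. By the Poincar\'e--Lelong formula on $\hat A$, it differs from the fiber over any $s\ne0$ by a $\partial\dbar$-exact current. For every $\dbar$-closed form $\varphi$ on $X$ we obtain
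\begin{equation}\label{eq:specialization}
\int_{A\times\{s\}}u\wedge\varphi=c\sum_i\mu_i\int_{A_i}\varphi\qquad(s\ne0).
\end{equation}

With $X$ in place of $A$, this reads $\int_{X\times\{s\}}u\wedge\varphi=c\int_N\varphi$. Integrating over $s$ against an area form $\omega$ of total mass one gives
\[
c\int_N\varphi=\int_{\hat X}u\wedge\varphi\wedge\omega=\int_{\hat N}\varphi\wedge\omega=\int_N\varphi.
\]
Since $[N]\ne0$, it follows that $c=1$ and that $u|_{X\times\{s\}}$ represents $[N]$. By Serre duality, \eqref{eq:specialization} is now the asserted formula.
\end{proof}

\begin{Cor}\label{cor:composition}
Let $C$ and $X$ be manifolds, and let $\Gamma\subset C\times X$ be an irreducible analytic subset. Put $d=2\dim\Gamma-\dim C$, and assume that $\Gamma\times_C\Gamma\subset C\times X\times X$ has dimension at most $d$. Then its irreducible components $A_i$ have dimension $d$, and there are positive integers $\mu_i$ such that
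\[
\int_X\Gamma_*\Gamma^*\alpha\wedge\beta=\sum_i\mu_i\int_{A_i}\alpha\boxtimes\beta
\qquad\text{for all }\alpha,\beta\in\HD(X).
\]
\end{Cor}

\begin{proof}
If $\Delta_C$ denotes the diagonal of $C$, the left side equals
\[
\int_C\Gamma^*\alpha\wedge\Gamma^*\beta
=\int_{C\times C}[\Delta_C]\wedge(\Gamma^*\alpha\boxtimes\Gamma^*\beta)
=\int_{\Gamma\times\Gamma}[\Delta_C\times X\times X]\wedge(\alpha\boxtimes\beta).
\]
Apply Lemma~\ref{lem:intersection} to $A=\Gamma\times\Gamma$ and $N=\Delta_C\times X\times X$ in $(C\times X)^2$. Here $[N]\ne0$, because $N$ is a holomorphic retract and so a volume form on $N$ is the restriction of a $\dbar$-closed form.
\end{proof}

\subsection{Induction on the strata}

We place ourselves in the setting of Theorem~\ref{thm:transfer} and put $d=\dim M$. By a \emph{sector} we mean a connected component $C$ of some $M^H$ such that the Zariski open subset $C^\circ\subseteq C$ of points with stabilizer exactly $H$ is nonempty. There are finitely many sectors, and $M$ is one of them. The sets $C^\circ$ cover $M$, and $C\setminus C^\circ$ is a union of sectors of smaller dimension. By \eqref{eq:fibers}, the fibers of $f$ over $\pi(C^\circ)$ are irreducible of dimension $r_C$, where
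\[
\dim C+2r_C=d.
\]
Let $\tau\colon X\times_YX\to Y$ be the projection. Its fibers over $\pi(C^\circ)$ are irreducible of dimension $2r_C$, so $\dim X\times_YX=d$. We call the irreducible components of dimension $d$ the \emph{top components}. The diagonal of $X$ is one of them.

\begin{Lem}\label{lem:top}
If $W$ is a top component, then $\tau(W)=\pi(C)$ for some sector $C$, and no other top component has this image.
\end{Lem}

\begin{proof}
Choose a sector $C$ of minimal dimension with $\tau(W)\subseteq\pi(C)$. A general point of the irreducible set $\tau(W)$ then lies in $\pi(C^\circ)$, so $d\le\dim\tau(W)+2r_C$. This forces $\tau(W)=\pi(C)$. For any top component with this image, all fibers over $\pi(C)$ have dimension at least $2r_C$. Such a component therefore contains every fiber of $\tau$ over $\pi(C^\circ)$, and is the closure of $\tau^{-1}(\pi(C^\circ))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
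We prove, by induction on $\dim\tau(W)$, that every top component $W$ satisfies
\[
W_*\HD(X)\subseteq K(X).
\]
For the diagonal this is the theorem.

Write $\tau(W)=\pi(C)$. Choose an irreducible component $\Gamma$ of $C\times_YX$ which maps onto $C$ with general fiber of dimension $r_C$. Then $2\dim\Gamma-\dim C=d$. Since $\pi$ is finite, so is the map
\[
\Gamma\times_C\Gamma\longrightarrow X\times_YX
\]
which forgets the point of $C$. Hence $\dim\Gamma\times_C\Gamma\le d$, and Corollary~\ref{cor:composition} applies. Each component of $\Gamma\times_C\Gamma$ maps with positive degree onto a top component lying over $\pi(C)$. At least one of them maps onto $C$, and its image is $W$ by Lemma~\ref{lem:top}. The same lemma shows that any other image lies over a proper analytic subset of $\pi(C)$. Therefore
\begin{equation}\label{eq:triangular}
\Gamma_*\Gamma^*=a\,W_*+\sum_ja_j(W_j)_*,\qquad a>0,\quad\dim\tau(W_j)<\dim\tau(W),
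\end{equation}
where the $W_j$ are top components and the sum may be empty.

By hypothesis $\HD(C)=K(C)$, so the left side of \eqref{eq:triangular} takes values in $K(X)$ by \eqref{eq:preserve}. So does each $(W_j)_*$, by induction. Hence so does $W_*$.
\end{proof}

\begin{Ex}
Let $X$ be the Kummer surface of a two-dimensional torus $M$, with exceptional curves $D_1,\dots,D_{16}$. For $C=M$, relation \eqref{eq:triangular} is $\Gamma_*\Gamma^*=2\operatorname{id}+\sum_j(D_j\times D_j)_*$. The left side passes through $M$, and each term of the sum passes through a fixed point.
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{thm:degeneration}]
Condition \eqref{eq:fibers} was checked in Section~\ref{sec:fixed}, and Proposition~\ref{prop:fixed} treats the fixed loci. Theorem~\ref{thm:transfer} gives degeneration for $Q=Q_{n,t}$.

Let $X$ be a sufficiently small deformation of $Q$. Upper semicontinuity gives $h^{p,q}(X)\le h^{p,q}(Q)$ for all $p,q$. Together with the Fr\"olicher inequality, this yields
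\[
b_k(X)\le\sum_{p+q=k}h^{p,q}(X)\le\sum_{p+q=k}h^{p,q}(Q)=b_k(Q)=b_k(X).
\]
Both inequalities are thus equalities. The first gives degeneration for $X$, and the second gives the equality of all Hodge numbers.
\end{proof}

\section{Chern numbers and the Kummer conjecture}\label{sec:chern}

We return to the notation of Section~\ref{sec:fixed}. For trivial $\cL_0$, the construction gives $M_0=B\times T$ and $Q_0=\Kum_n(E\times F)$. Let $\ell\colon Q\to B/S_m\simeq\PP^n$ and $\ell_0\colon Q_0\to\PP^n$ be the natural maps. We will concentrate the top-degree Chern forms near finitely many fibers, around which $Q$ and $Q_0$ are isomorphic.

\subsection{Local torus actions}

The Hilbert--Chow morphism of $\C^2$ is the blow-up of the ideal generated by products of two alternating functions \cite[Proposition~3.4.1]{Hai}. The same description therefore holds for $f$, and local equivariant isomorphisms of the torus bundles lift uniquely to the resolutions.

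Let $b\in B$ have stabilizer $H_b\subseteq S_m$. A small invariant ball $\tilde U$ around $b$ gives a neighborhood $U=\tilde U/H_b$ of $[b]\in\PP^n$, and $\ell^{-1}(U)$ is the resolution of $\varpi^{-1}(\tilde U)/H_b$. The transformations $v_j\mapsto e^{i\xi_j}v_j$, for $\xi\in V^{H_b}$, form a compact torus which acts freely on $M$ and commutes with $H_b$. This torus acts on $\ell^{-1}(U)$ by biholomorphisms, with finite stabilizers, and preserves the fibers of $\ell$. Each nonzero $\xi\in V^{H_b}$ thus defines a nowhere vanishing real vector field near $\ell^{-1}([b])$, again denoted by $\xi$.

Call a connection $\nabla$ on the complex tangent bundle \emph{basic} for $\xi$ if it is $\xi$-invariant and $\nabla_\xi=\Lie_\xi$. Its curvature $\Theta$ then satisfies
\[
\Theta(\xi,\eta)=[\Lie_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}=0
\]
for every vector field $\eta$. Hence every top-degree product of Chern forms of $\nabla$ vanishes where $\xi\ne0$.

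On $\ell^{-1}(U)$ there is a connection which is basic for all $\xi\in V^{H_b}$. Indeed, let $\xi^{(a)}$ be a basis of $V^{H_b}$. By averaging, choose an invariant connection $\nabla'$ and invariant one-forms $\vartheta_a$ with $\vartheta_a(\xi^{(a')})=\delta_{aa'}$. Then take
\begin{equation}\label{eq:basic}
\nabla=\nabla'+\sum_a\vartheta_a\otimes\bigl(\Lie_{\xi^{(a)}}-\nabla'_{\xi^{(a)}}\bigr).
\end{equation}

\begin{Def}
Fix a flat metric on $E$ and $\varepsilon>0$, and put
\[
V_\varepsilon(b)=\{\xi\in V:\ \xi_i=\xi_j\text{ whenever }\operatorname{dist}(b_i,b_j)<\varepsilon\}\subseteq V^{H_b}.
\]
A connection over $\ell^{-1}(U)$, with $U\subseteq\PP^n$ open, is \emph{$\varepsilon$-admissible} if, for every $b$ with $[b]\in U$, it is basic near $\ell^{-1}([b])$ for all $\xi\in V_\varepsilon(b)$.
\end{Def}

\begin{Lem}\label{lem:admissible}
Gluing $\varepsilon$-admissible connections by a partition of unity on $\PP^n$ gives an $\varepsilon$-admissible connection. Such connections exist globally on $Q$ and on $Q_0$.
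\end{Lem}

\begin{proof}
The first assertion holds because the fields $\xi$ kill functions pulled back from $\PP^n$. It then suffices to prove existence locally on $\PP^n$. If every coordinate of $b'$ is at distance less than $\varepsilon/2$ from the corresponding coordinate of $b$, then $V_\varepsilon(b')\subseteq V^{H_b}$. So the connection \eqref{eq:basic} is $\varepsilon$-admissible over a neighborhood of $[b]$.
\end{proof}

\subsection{Comparison with the Kummer manifold}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
The set $B^{S_m}=\{(z,\dots,z):mz=0\}$ is finite. Trivialize $\cL_0$ on small disjoint discs around the $m$-torsion points of $E$. This identifies $M$ with $M_0$ over an invariant neighborhood $\tilde U$ of $B^{S_m}$, compatibly with the actions of $T$ and $S_m$. For $U=\tilde U/S_m$ we obtain an isomorphism $\ell^{-1}(U)\simeq\ell_0^{-1}(U)$ over $U$ which matches the fields $\xi$.

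Let $\Sigma\subset\PP^n$ be the image of the set of $b$ such that $\operatorname{dist}(b_i,b_j)\le n\varepsilon$ for all $i,j$. These compact sets decrease to the image of $B^{S_m}$ as $\varepsilon\to0$, so we may choose $\varepsilon$ with $\Sigma\subset U$. If $[b]\notin\Sigma$, the graph joining $i$ to $j$ when $\operatorname{dist}(b_i,b_j)<\varepsilon$ is disconnected, and hence $V_\varepsilon(b)\ne0$. The top-degree Chern forms of an $\varepsilon$-admissible connection are therefore supported over $\Sigma$.

Choose $\varepsilon$-admissible connections $\nabla^0$ on $Q_0$ and $\nabla'$ on $Q$. Let $\chi$ be a smooth function on $\PP^n$ supported in $U$ and equal to one near $\Sigma$. By Lemma~\ref{lem:admissible}, $\nabla=\chi\nabla^0+(1-\chi)\nabla'$ is $\varepsilon$-admissible on $Q$. The top-degree Chern forms of $\nabla$ and $\nabla^0$ are supported over $\Sigma$ and agree there, so they have the same integrals.
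\end{proof}

\begin{Cor}
Every manifold $X$ deformation equivalent to $Q_{n,t}$ has the same Pontryagin numbers and unitary cobordism class as $\Kum_n$. Moreover,
\[
e(X)=(n+1)^3\sum_{k\mid n+1}k,\qquad\chi(\cO_X)=n+1.
\]
\end{Cor}

\begin{proof}
Chern numbers are deformation invariant. They determine the Pontryagin numbers, the cobordism class by the Milnor--Novikov theorem, and the two Euler characteristics by Gauss--Bonnet and Riemann--Roch. The values for $\Kum_n$ are given in \cite{Gul} and \cite{Bea}.
\end{proof}

For $n=2,3$, the table of Kummer Chern numbers in \cite{Nie} now gives the values found in \cite[Theorem~3]{KR}, without any computation of Hodge numbers.

\end{document}
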